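\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Or}{\mathcal{O}_{r}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\title{A SHORT PROOF OF THE REMEZ INEQUALITY FOR ANALYTIC FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of A.~Brudnyi's Remez-type inequality for the
restrictions of a holomorphic function to real segments, including the bound
for the exponent in terms of valency. Only textbook facts are used.
\end{abstract}

\section{Introduction.}

{\bf 1.1.}
A polynomial $p$ of degree $k$ cannot be small on a sizeable part $\omega$ of
an interval $I$ unless it is small on all of $I$. Indeed, by a theorem of Remez
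[R],
$$
\sup_{I}|p|\leq\left(\frac{4|I|}{|\omega|}\right)^{k}\sup_{\omega}|p|,
$$
where $|\cdot|$ is Lebesgue measure. Yu.~Brudnyi and Ganzburg [BG] extended
this to convex bodies in $\Rl^{n}$, with $4n$ in place of $4$. In 1999
A.~Brudnyi [Br2] showed that every holomorphic function obeys the same
inequalities on a smaller ball, with a finite exponent playing the part of the
degree. His proof combines three substantial results on Bernstein-type
inequalities. In this note we replace them by two short lemmas on functions of
one variable. We first state the results of [Br2] that will be proved.

\medskip
{\bf 1.2. The inequality on segments.}
Write $B_{c}(0,t)$ for the open Euclidean ball of radius $t$ about the origin
in $\Co^{n}$. Fix $r>1$ and let $\Or$ be the space of holomorphic functions on
$B_{c}(0,r)$. A {\em segment} is an interval of a real affine line in
$\Co^{n}$, equipped with linear measure.

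\begin{Th}[{[Br2, Theorem 1.1]}]\label{main}
To each $f\in\Or$ there corresponds a number $d=d(f,r)>0$ such that
\begin{equation}\label{remez}
\sup_{I}|f|\leq\left(\frac{4|I|}{|\omega|}\right)^{d}\sup_{\omega}|f|
\end{equation}
for all segments $I\subset B_{c}(0,1)$ and all measurable $\omega\subset I$
with $|\omega|>0$.
\end{Th}

The infimum $d_{f}(r)$ of the admissible exponents is called the
{\em Chebyshev degree} of $f$. It is controlled by the following quantity.

\begin{Def}
A holomorphic function on a plane domain is $p$-valent if it is constant or
takes each value at no more than $p$ points. For $f\in\Or$ and $1\leq t<r$,
the valency $v_{f}(t)$ is the least $p\in\{0,1,\dots,\infty\}$ such that $f$
is $p$-valent on $l\cap B_{c}(0,t)$ for every complex affine line $l$ meeting
$B_{c}(0,t)$.
\end{Def}

\begin{Proposition}[{[Br2, Proposition 1.7]}]\label{val}
Let $f\in\Or$. Then

{\rm (a)} $v_{f}(t)<\infty$ for $1\leq t<r$;

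{\rm (b)} inequality \eqref{remez} holds with
$d=c(r)\,v_{f}(\frac{1+r}{2})$, where $c(r)>0$ depends only on $r$.
\end{Proposition}

{\bf 1.3. The inequality on convex bodies.}
Let $B(0,1)=B_{c}(0,1)\cap\Rl^{n}$. Theorem \ref{main} has the following
consequence, whose standard derivation is recalled in Section 3.

\begin{Th}[{[Br2, Theorem 1.9]}]\label{convex}
If $f\in\Or$, $V\subset B(0,1)$ is a convex body and $\omega\subset V$ has
positive measure, then
$$
\sup_{V}|f|\leq\left(\frac{4n|V|}{|\omega|}\right)^{d_{f}(r)}\sup_{\omega}|f|.
$$
\end{Th}

{\bf 1.4. Earlier work and the present proof.}
The argument of [Br2] has three steps. Finiteness of the valency is deduced
from the Bernstein theorem of Fefferman and Narasimhan for analytic families
(see [FN1], [FN2]). Valency is then converted into a growth estimate through
the bounds on Taylor coefficients of Roytwarf and Yomdin [RY]. Finally, the
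growth estimate gives \eqref{remez} by the main inequality of [Br1].
Self-contained versions of the last step were given by Nazarov, Sodin and
Volberg [NSV, Lemma B] and by Friedland [F]. They assume growth bounds, and use
Blaschke products together with the polynomial Remez inequality or Cartan's
lemma. Friedland and Yomdin [FY] obtain a Remez inequality from a stronger
notion of valency by means of a distortion theorem for $p$-valent functions.
These one-variable results do not address uniformity over all lines.

Our proof uses none of the results just listed, and no growth estimate appears
in it. For (a), one directional derivative of $f$ lies locally in the ideal
generated by the preceding ones. This gives a differential inequality on all
nearby lines at once, and the inequality bounds the valency. The device is
borrowed from Novikov and Yakovenko, who used it for polynomial vector fields
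([NY1]; see also [NY2, Section 2]); we apply it in the ring of holomorphic
germs. Counting zeros through the stabilization of ideals goes back to Bautin
(see [FrY]). Lemma \ref{ode} below is a crude form of the known complex
de la Vall\'ee Poussin theorem (cf.\ [K]).

For (b), we normalize $\sup_{\omega}|f|=1$ and work with $\log^{+}|f|$ in place
of $\log|f|$. This function is nonnegative and vanishes on $\omega$. By the
averaging behind H.~Cartan's identity (see [Ha, Chapter 1]), its Riesz mass on
a line is at most the valency. One application of Harnack's inequality then
gives \eqref{remez}. The tools are classical, but we have not seen this
argument in the literature.

\section{Proofs of Theorem \ref{main} and Proposition \ref{val}.}

{\bf 2.1.} We list the standard facts that will be used, and then prove the two
lemmas.

\medskip\noindent
{\bf (F1)} {\em The ring $\mathcal{R}_{m}$ of germs of holomorphic functions at
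a point of $\Co^{m}$ is Noetherian} [H\"o, Theorem 6.3.3]. We recall the proof.
Let $J$ be an ideal and $0\neq w\in J$. After a linear change of variables,
Weierstrass division shows that $\mathcal{R}_{m}/(w)$ is a finitely generated
$\mathcal{R}_{m-1}$-module. By induction on $m$ its submodule $J/(w)$ is
finitely generated, and hence so is the ideal $J$.

\medskip\noindent
{\bf (F2)} {\em The Hermite--Genocchi formula} (see [dB]). If $g$ is
holomorphic in a disk containing distinct points $z_{0},\dots,z_{k}$, then
$$
\sum_{j=0}^{k}\frac{g(z_{j})}{\prod_{i\neq j}(z_{j}-z_{i})}
=\int_{\substack{t_{j}\geq 0\\ t_{1}+\dots+t_{k}\leq 1}}
g^{(k)}\Bigl(z_{0}+\sum_{j=1}^{k}t_{j}(z_{j}-z_{0})\Bigr)\,dt_{1}\cdots dt_{k}.
$$

\medskip\noindent
{\bf (F3)} {\em The Riesz decomposition} [Ra, Section 3.7]. Let
$u\not\equiv-\infty$ be subharmonic in a bounded plane domain $\Omega$. Then
$\mu=\frac{1}{2\pi}\Delta u$ is a positive measure. If $\mu(\Omega)<\infty$,
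then $u(z)-\int_{\Omega}\log|z-\zeta|\,d\mu(\zeta)$ is harmonic in $\Omega$.
For $u=\log|g|$ with $g$ holomorphic, $\mu$ counts the zeros of $g$ with
multiplicity.

\medskip\noindent
{\bf (F4)} {\em Harnack's inequality} [Ra, Section 1.3]. For a compact subset
$K$ of a plane domain $\Omega$ there is $H=H(K,\Omega)$ such that
$\max_{K}h\leq H\min_{K}h$ for every harmonic $h\geq 0$ in $\Omega$.

\medskip\noindent
{\bf A differential inequality bounds the valency.}

\begin{Lemma}\label{ode}
Let $g$ be holomorphic near the closure of a disk $D$ of diameter $\delta$.
Suppose that for some $N\geq 1$ and $A\geq 0$ with $(1+A)\delta<1$,
$$
|g^{(N+1)}|\leq A\bigl(|g'|+\dots+|g^{(N)}|\bigr)\quad\text{on }D.
$$
Then $g$ is $N$-valent in $D$.
\end{Lemma}

\noindent{\bf Proof.}
Assume that $g$ takes the same value at distinct points
$z_{0},\dots,z_{N}\in D$. We must show that $g$ is constant. Put
$M_{k}=\sup_{D}|g^{(k)}|$, and let $1\leq k\leq N$. Applying (F2) to
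$g-g(z_{0})$, we see that $g^{(k)}$ has mean zero with respect to some
probability measure on $D$. Any two values of $g^{(k)}$ on $D$ differ by at
most $\delta M_{k+1}$, so $M_{k}\leq\delta M_{k+1}$. Summing over $k$, we get
for $S=M_{1}+\dots+M_{N}$
$$
S\leq\delta(S+M_{N+1})\leq\delta(1+A)S.
$$
Hence $S=0$ and $g$ is constant.\hfill$\Box$

\medskip\noindent
{\bf Valency bounds the Remez exponent.}
For $\varepsilon>0$ let $\Omega_{\varepsilon}\subset\Co$ be the open
$\varepsilon$-neighbourhood of $[0,1]$.

\begin{Lemma}\label{pot}
There is $C=C(\varepsilon)>0$ with the following property. If $g$ is
holomorphic and $p$-valent in $\Omega_{\varepsilon}$, and $E\subset[0,1]$ has
positive measure, then
$$
\sup_{[0,1]}|g|\leq\left(\frac{4}{|E|}\right)^{Cp}\sup_{E}|g|.
$$
\end{Lemma}

\noindent{\bf Proof.}
We may assume that $g$ is not constant. Then $\sup_{E}|g|>0$, and we normalize
$\sup_{E}|g|=1$. By Jensen's formula, the subharmonic function
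$u=\log^{+}|g|=\max(\log|g|,0)$ satisfies
$$
u(z)=\frac{1}{2\pi}\int_{0}^{2\pi}\log|g(z)-e^{i\theta}|\,d\theta .
$$
Let $\mu=\frac{1}{2\pi}\Delta u$. For
$\varphi\in C_{0}^{\infty}(\Omega_{\varepsilon})$ with $0\leq\varphi\leq 1$,
Fubini's theorem and (F3) give
$$
\int\varphi\,d\mu=\frac{1}{2\pi}\int_{0}^{2\pi}
\sum_{g(z)=e^{i\theta}}\varphi(z)\,d\theta\leq p .
$$
(Multiple roots occur for only countably many $\theta$.) Thus
$\mu(\Omega_{\varepsilon})\leq p$. Let $R=1+2\varepsilon$ be the diameter of
$\Omega_{\varepsilon}$. By (F3) the function
$$
h(z)=u(z)+\int_{\Omega_{\varepsilon}}\log\frac{R}{|z-\zeta|}\,d\mu(\zeta)
$$
is harmonic in $\Omega_{\varepsilon}$. The integrand is nonnegative, so
$h\geq u\geq 0$.

Now average $h$ over $E$, where $u=0$. Since
$|x-\zeta|\geq|x-\operatorname{Re}\zeta|$ for real $x$, and $\log(R/|x|)$
decreases with $|x|$, we have for every $\zeta\in\Omega_{\varepsilon}$
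$$
\frac{1}{|E|}\int_{E}\log\frac{R}{|x-\zeta|}\,dx\leq
\frac{1}{|E|}\int_{-|E|/2}^{|E|/2}\log\frac{R}{|x|}\,dx=\log\frac{2eR}{|E|}.
$$
Therefore, with $H=H([0,1],\Omega_{\varepsilon})$ from (F4),
$$
\log\sup_{[0,1]}|g|\leq\max_{[0,1]}h\leq\frac{H}{|E|}\int_{E}h\,dx
\leq Hp\log\frac{2eR}{|E|}.
$$
Finally, $\kappa=\log_{4}(2eR)\geq 1$ and $|E|\leq 1$, so
$2eR/|E|\leq(4/|E|)^{\kappa}$. Take $C=\kappa H$.\hfill$\Box$

\medskip\noindent
{\bf 2.2. Proofs of Proposition \ref{val} and Theorem \ref{main}.}

(a) For $k\geq 1$ put
$$
f_{k}(x,a)=\frac{d^{k}}{dz^{k}}f(x+za)\Big|_{z=0}.
$$
These functions are holomorphic on $B_{c}(0,r)\times\Co^{n}$. Fix a point
$(x_{0},a_{0})$ of the compact set
$K=\{(x,a):|x|\leq t,\ |a|=1\}$. By (F1), the increasing chain of ideals
$(f_{1},\dots,f_{N})$, $N=1,2,\dots$, in the ring of germs at $(x_{0},a_{0})$
stabilizes. So for some $N$ we have $f_{N+1}=b_{1}f_{1}+\dots+b_{N}f_{N}$ with
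$b_{k}$ holomorphic near $(x_{0},a_{0})$. Hence there are a constant $A$ and
open balls $U\ni x_{0}$, $W\ni a_{0}$ such that
\begin{equation}\label{ideal}
|f_{N+1}|\leq A\bigl(|f_{1}|+\dots+|f_{N}|\bigr)\quad\text{on }U\times W.
\end{equation}
Shrink $U$ so that $\overline{U}\subset B_{c}(0,r)$ and
$(1+A)\operatorname{diam}U<1$.

Let $l=x+\Co a$ be any complex line meeting $U$, with $a\in W$ and $|a|=1$.
Then $D=\{z:x+za\in U\}$ is a disk of diameter at most
$\operatorname{diam}U$. The function $g(z)=f(x+za)$ satisfies
$g^{(k)}(z)=f_{k}(x+za,a)$. By \eqref{ideal} and Lemma \ref{ode}, $f$ is
$N$-valent on $l\cap U$.

Cover $K$ by finitely many such sets $U_{i}\times W_{i}$, with integers
$N_{i}$. Let $l$ be a complex line with unit direction vector $a$, and suppose
that $f$ is not constant on the disk $l\cap B_{c}(0,t)$. This disk is covered
by those $U_{i}$ for which $a\in W_{i}$. By the identity theorem on the disk
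$l\cap B_{c}(0,r)$, the function $f$ is not constant on any nonempty
$l\cap U_{i}$. So, when $a\in W_{i}$, it takes each value at no more than
$N_{i}$ points of $l\cap U_{i}$. Therefore
$v_{f}(t)\leq\sum_{i}N_{i}<\infty$.

\medskip
(b) Put $s=\frac{1+r}{2}$ and $\varepsilon=\frac{s-1}{2}$. Let $x,y$ be the
endpoints of $I$, and let $\gamma(z)=x+z(y-x)$. Since $|y-x|\leq 2$, every
point of $\gamma(\Omega_{\varepsilon})$ is at distance less than
$2\varepsilon=s-1$ from $\overline{I}$, and so lies in $B_{c}(0,s)$. Thus
$f\circ\gamma$ is $v_{f}(s)$-valent in $\Omega_{\varepsilon}$. Apply Lemma
\ref{pot} to this function and to $E=\gamma^{-1}(\omega)$, for which
$|E|=|\omega|/|I|$. We obtain \eqref{remez} with
$d=C(\frac{r-1}{4})\,v_{f}(s)$. This proves Proposition \ref{val}.

\medskip
Theorem \ref{main} follows, with
$d=c(r)\max\{1,v_{f}(\frac{1+r}{2})\}$, which is finite by (a).\hfill$\Box$

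\section{Proof of Theorem \ref{convex}.}

As in [Br2], we use the choice of a ray from [BG]. Let $x$ be an interior
point of $V$. For $\theta\in S^{n-1}$ let $I_{\theta}$ be the intersection of
$V$ with the ray from $x$ in direction $\theta$. In polar coordinates centred
at $x$,
$$
n|V|=\int_{S^{n-1}}|I_{\theta}|^{n}\,d\theta,\qquad
|\omega|\leq\int_{S^{n-1}}|I_{\theta}|^{n-1}\,|\omega\cap I_{\theta}|\,d\theta .
$$
Hence there is $\theta$ for which $\omega\cap I_{\theta}$ is measurable and
$|\omega\cap I_{\theta}|/|I_{\theta}|\geq|\omega|/(n|V|)$. Inequality
\eqref{remez} remains true with $d=d_{f}(r)$, and on $I_{\theta}$ it gives
$$
|f(x)|\leq\left(\frac{4n|V|}{|\omega|}\right)^{d_{f}(r)}\sup_{\omega}|f|.
$$
Interior points are dense in $V$, so the theorem follows.\hfill$\Box$

\section{Concluding Remarks.}

{\bf 4.1.} Lemma \ref{pot} uses less than $p$-valency. It is enough that the
number of solutions of $g(z)=w$ in $\Omega_{\varepsilon}$ have mean at most $p$
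over the single circle $|w|=\sup_{E}|g|$.

\medskip
{\bf 4.2.} Suppose that $f(x,\lambda)$ is holomorphic on
$B_{c}(0,r)\times\Lambda$, with $\Lambda\subset\Co^{m}$ open. Carrying out the
proof of (a) in the variables $(x,a,\lambda)$ shows that one exponent $d$
serves for all $\lambda$ in a compact subset of $\Lambda$.

\medskip
{\bf 4.3.} As in [Br2], the bound for $v_{f}(t)$ is not effective. For
$n\geq 2$ no bound for $d_{f}(r)$ in terms of the growth of $f$ on balls is
possible (compare [NSV, \S4]). Indeed, $f=z_{2}+(z_{1}/r)^{m}$ satisfies
$\sup_{B_{c}(0,r)}|f|\leq(r+1)\sup_{B_{c}(0,1)}|f|$ for every $m$, while its
restriction to the $z_{1}$-axis shows that $d_{f}(r)\geq m$.

\end{document}
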